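\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The anticipated vorticity model]
{Global regularity and relaxation for the anticipated vorticity model of planar flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anticipated vorticity model of Sadourny and Basdevant adds to the 2D Euler
equations a diffusion that acts only along the instantaneous streamlines. It
conserves energy and dissipates enstrophy. We prove what appear to be the first
global regularity and convergence theorems for this equation. A smooth solution
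can break down only through strain near stagnation points. In any doubly
connected domain, every smooth vorticity that is small in $L^\infty$ relative to
the circulation, however large its derivatives, generates a global solution that
converges exponentially in all Sobolev norms to a steady Euler flow. The same
conclusion holds near every Arnold-stable flow with a single cell. No symmetry
is assumed. Global regularity for general data with stagnation points is left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Results}
Let $\Omega\subset\R^2$ be a bounded $C^\infty$ domain, simply or doubly
connected, and let $\theta>0$. The anticipated vorticity model is
\begin{equation}\label{avm}
\begin{cases}
\partial_t\omega+u\cdot\nabla\omega=\theta\,u\cdot\nabla(u\cdot\nabla\omega),
   \qquad (t,x)\in\R^+\times\Omega,\\
u=\kappa u_*+K\omega,\\
\omega(0,x)=\omega_0(x).
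\end{cases}
\end{equation}
Here $K\omega$ is the divergence-free field, tangent to $\partial\Omega$, with
curl $\omega$ and zero circulation on the inner boundary (if there is one). The
field $u_*$ is the tangent harmonic field with unit circulation, and the
circulation $\kappa$ is a given constant. In a simply connected domain
$\kappa u_*$ is absent. Since $u$ is tangent to the wall, $\omega$ needs no
boundary condition.

Sadourny and Basdevant \cite{SB} proposed a family of such closures, with an
optional scale-selective operator, to imitate the selective decay seen in planar
turbulence, where enstrophy is lost and energy is kept. Equation \eqref{avm} is
the basic member of the family. The closure is used in geophysical computation
\cite{CGR,BBBGM}. It was rederived as Casimir dissipation by Gay-Balmaz and Holm
\cite{GH}, and its dissipative part is the metric double bracket, proposed as a
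way to compute equilibria \cite{BKMM}. All these uses raise two questions. Do
solutions stay smooth, and do they settle to steady Euler flows?

We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $u=\nabla^\perp\psi$, where
$\Delta\psi=\omega$ and $\psi=0$ on the outer boundary. We denote the $L^q$ norm
by $\|\cdot\|_q$ and set
\[
L=u\cdot\nabla,\qquad R=L\omega,\qquad\text{so that}\qquad
\partial_t\omega=\theta LR-R .
\]
The operator $L$ is skew-symmetric and $L\psi=0$. Testing the equation with
$\psi$ and with odd powers of $\omega$ gives
\begin{equation}\label{basic}
\|u(t)\|_2=\|u(0)\|_2,\qquad \|\omega(t)\|_\infty\le\|\omega_0\|_\infty,\qquad
2\theta\int_0^t\|R\|_2^2\,d\tau\le\|\omega_0\|_2^2 .
\end{equation}
The equilibria of \eqref{avm} are therefore exactly the steady Euler flows, $R=0$.

The added diffusion makes regularity harder to prove than for the Euler
equations. It does not smooth across streamlines, and its commutators put
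$\|\nabla u\|_\infty^2$, rather than $\|\nabla u\|_\infty$, into every derivative
estimate. The logarithmic inequality of \cite{BKM} then leads to
$Y'\le CY\log^2Y$, which permits blow-up. Our first result shows that this
difficulty is confined to stagnation points.

\begin{theorem}\label{thm1}
Let $\omega_0\in C^\infty(\Ob)$, and let $[0,T^*)$ be the maximal interval of
existence of the smooth solution of \eqref{avm}. If $T^*<\infty$, then for every
$\eta>0$
\[
\int_0^{T^*}\sup\big\{|\nabla u(t,x)|^2:\ |u(t,x)|\le\eta\big\}\,dt=\infty ,
\]
where the supremum of the empty set is $0$. In particular, if $\Omega$ is doubly
connected, there is $c_\Omega>0$, depending only on $\Omega$, such that
$T^*=\infty$ whenever $\|\omega_0\|_\infty\le c_\Omega|\kappa|$.
\end{theorem}

The second result determines the large-time behavior without any restriction on
the derivatives of the data.

\begin{theorem}\label{thm2}
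Let $\Omega$ be doubly connected and $\sigma>0$. There are
$\epsilon=\epsilon(\Omega,\sigma)>0$ and $c=c(\Omega)>0$ with the following
property. If $\omega_0\in C^\infty(\Ob)$ and
\[
\theta|\kappa|\ge\sigma,\qquad \|\omega_0\|_\infty\le\epsilon|\kappa|,
\]
then \eqref{avm} has a unique global smooth solution. Moreover, there is a smooth
steady Euler flow, with vorticity $\omega_\infty$ and with the initial energy and
circulation, such that
\[
\|\omega(t)-\omega_\infty\|_{H^k}\le C_ke^{-c\theta\kappa^2t}
\qquad\text{for all }k\ge0,\ t\ge0 .
\]
The constants $C_k$ depend on the data.
\end{theorem}

For fixed $\theta$, Theorem \ref{thm2} applies to \emph{every} smooth
$\omega_0$ once $|\kappa|$ is large enough.

The third result allows an elliptic stagnation point. Let
$\bar u=\nabla^\perp\bar\psi=\kappa u_*+K\bar\omega$ be smooth. We call it a
\emph{stable single-cell flow} if the following hold.
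\begin{enumerate}
\item[(H1)] Either $\Omega$ is simply connected and $\bar\psi$ has exactly one
critical point in $\Ob$, which is nondegenerate, or $\Omega$ is doubly connected
and $\bar\psi$ has no critical point in $\Ob$.
\item[(H2)] $\bar\omega=F(\bar\psi)$, with $F$ smooth and $F'\ne0$ on
$\bar\psi(\Ob)$. Let $\varsigma=\pm1$ be the sign of $F'$.
\item[(H3)] There is $c>0$ such that $\mathcal Q_{\bar\psi}(f)\ge c\|f\|_2^2$ for
all $f\in\mathcal X_{\bar\psi}$, where
\begin{equation}\label{Q}
\begin{gathered}
\mathcal Q_\psi(f)=\varsigma\int_\Omega\Big(\frac{f^2}{F'(\psi)}+|Kf|^2\Big)dx,\\
\mathcal X_\psi=\Big\{f\in L^2:\int_\Omega f\,g(\psi)\,dx=0
   \text{ for all }g\in C(\R)\Big\}.
\end{gathered}
\end{equation}
\end{enumerate}
Condition (H3) is Arnold's criterion \cite{Ar}, required only on isovortical
variations. It holds if $F'>0$. In a simply connected domain it also holds if
$-\lambda_1<F'<0$, where $\lambda_1$ is the first Dirichlet eigenvalue.

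\begin{theorem}\label{thm3}
Let $\bar u$ be a stable single-cell flow and $\theta>0$. There are
$\epsilon_0,\lambda,C>0$ such that, if $\omega_0\in C^\infty(\Ob)$ and
$\epsilon:=\|\omega_0-\bar\omega\|_{H^5}\le\epsilon_0$, then the smooth solution
of \eqref{avm} with the same $\kappa$ is global and
\[
\|\omega(t)-\bar\omega\|_{H^4}\le C\epsilon^{1/5},\qquad
\|\omega(t)-\omega_\infty\|_{H^k}\le C_ke^{-\lambda t}
\qquad\text{for all }k\ge0,\ t\ge0,
\]
where $\omega_\infty$ is the vorticity of a smooth steady Euler flow.
\end{theorem}

If $F$ is not affine and $\epsilon$ is small, then $\omega_\infty$ is not an
affine function of its stream function. Thus, on an open set of data, selective
decay stops short of a minimum-enstrophy state. We stress what is not proved: we
do not exclude blow-up for general data with stagnation points.

We know of no earlier global regularity or convergence theorem for \eqref{avm}.
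Gay-Balmaz and Holm \cite{GH} remarked that they were unaware of any rigorous
analysis of the solutions of anticipated vorticity models. The closest later
work is that of Bressan, Kraus, Maj and Morrison \cite{BKMM}. They prove
convergence criteria for finite-dimensional metriplectic systems, comment on the
infinite-dimensional case, and use analytical and numerical examples to show that
the metric double bracket does not relax completely. A different
energy-conserving model, with full Laplacian diffusion, is discussed in
\cite{LSSS}. Elgindi, Hu and \v Sver\'ak \cite{EHS} proved convergence to steady
Euler flows on the torus when viscosity acts on all but finitely many Fourier
modes. For $\theta=0$ the picture is very different. Vorticity gradients
generically grow near stable flows with shear \cite{DEJ}, and inviscid damping
gives weak convergence of the vorticity for Gevrey-small perturbations of
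suitable shear flows \cite{BM,IJ}.

\subsection{Dissipation along Streamlines and the Energy Functionals}
The proofs rest on three observations.
\begin{itemize}
\item Up to a bounded term, the acceleration $u\cdot\nabla u$ equals $KR$, which
lies in $L^2_tH^1$ by \eqref{basic}. Where $u\neq0$, the acceleration and the
vorticity determine all of $\nabla u$. Hence $\nabla u$ costs only the square root
of a logarithm.
\item The growth rate of high Sobolev norms can be measured in any Riemannian
metric. A flow whose streamlines are closed, with bounded periods, is almost an
isometry of a suitable metric. So these norms grow arbitrarily slowly.
\item Without stagnation points, the action--angle coordinates of $u(t)$ have a
Lipschitz bound depending only on $\|\omega\|_\infty$, although $u$ has no such
bound. In these moving coordinates the diffusion has a spectral gap in $H^{-1}$.
\end{itemize}
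They lead to two kinds of functionals.

\medskip\noindent
{\bf Part 1: Functionals that may grow.}
A \emph{metric} is a smooth field $A$ of positive definite symmetric matrices on
$\Ob$, acting on covectors. For a vector field $v$, with
$(\nabla v)_{ij}=\partial_jv_i$, set
\[
\Lie_vA=v\cdot\nabla A-(\nabla v)A-A(\nabla v)^T,\qquad
d_A(v)=\sup_{x\in\Ob,\ \xi\ne0}\frac{|\xi\cdot(\Lie_vA)\xi|}{\xi\cdot A\xi}.
\]
Then $d_A$ is a seminorm and $d_A(v)\le C_A\|v\|_{C^1}$. Let $|\cdot|_A$ be the
norm that $A$ induces on covariant tensors, and let $\nabla^k$ be the tensor of
Euclidean partial derivatives. We define
\[
\mathcal Y_k(t)=\big\||\nabla^k\omega|_A\big\|_2,\qquad
\mathcal I_A(t)=\int_0^t\big(d_A(u)+\theta\,d_A(u)^2\big)\,d\tau .
\]
The growth of every $\mathcal Y_k$ is controlled by $\mathcal I_A$.

\medskip\noindent
{\bf Part 2: Functionals that decay.}
For Theorem \ref{thm2} we use $\mathcal E$, the squared $H^{-1}$ norm of the
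angular derivative of $\omega$ in action--angle coordinates. For Theorem
\ref{thm3} we use Arnold's form evaluated on the time derivative,
$\mathcal Q_\psi(\partial_t\omega)$. Both decay at a fixed exponential rate.
Interpolation with the slowly growing $\mathcal Y_k$ then gives convergence in
all norms.

\medskip
Several of these devices have precedents. Pairing a growing top norm with a
decaying low norm is the two-tier method of Guo and Tice \cite{GT}. Wu and Zhu
\cite{WZ} used such a pairing for dissipation that acts only along a background
magnetic field. Square-root-logarithmic bounds were used for equations with
one-directional dissipation by Cao and Wu \cite{CW}. The metrics of Lemma
\ref{metric} are a version of the Lyapunov metrics of smooth dynamics \cite{KH}.

Section \ref{pre} collects three lemmas. Section \ref{growth} bounds the growing
functionals, and Sections \ref{ann} and \ref{vortex} treat the decaying ones.
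The theorems are deduced in Section \ref{final}.

\section{Preliminaries}\label{pre}

We need local existence, a pointwise bound for the velocity gradient, and a supply
of metrics. Write $Kf=\nabla^\perp Gf$. Thus $\Delta Gf=f$, and $Gf$ vanishes on
the outer boundary and is constant with zero flux on the inner one. We use freely
that
\[
\int_\Omega f\,Gg\,dx=-\int_\Omega Kf\cdot Kg\,dx,\qquad
\|Kf\|_{W^{k+1,q}}\le C\|f\|_{W^{k,q}}\quad(k\ge0,\ 1<q<\infty).
\]

\begin{lemma}\label{lwp}
For $\omega_0\in C^\infty(\Ob)$, \eqref{avm} has a unique maximal solution in
$C^\infty([0,T^*)\times\Ob)$. If $T^*<\infty$, then $\|\omega(t)\|_{H^4}$ is
unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Let $v(t,x)$ be smooth, divergence-free and tangent, and let $L_v=v\cdot\nabla$.
Consider $\partial_tf=\theta L_vr-r$ with $r=L_vf$. In the $L^2$ inner product,
\[
(\partial^\beta L_vr,\partial^\beta f)=-\|\partial^\beta r\|_2^2
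+(\partial^\beta r,[\partial^\beta,L_v]f)+([\partial^\beta,L_v]r,\partial^\beta f).
\]
For $|\beta|\le k$ and $k\ge3$ we have
$\|[\partial^\beta,L_v]f\|_2\le C\|v\|_{H^k}\|f\|_{H^k}$. Summing over $\beta$ gives
\begin{equation}\label{lin}
\frac d{dt}\|f\|_{H^k}^2\le C(1+\|v\|_{H^k}^2)\|f\|_{H^k}^2 .
\end{equation}
To solve this linear problem, extend the datum and the stream function of $v$ to
compactly supported functions on $\R^2$ and add a viscosity. Estimate \eqref{lin}
holds on $\R^2$ uniformly in the viscosity. Pass to the limit and restrict to
$\Omega$.

Now let $\omega^0=\omega_0$, and let $\omega^{n+1}$ solve the linear problem with
$v^n=\kappa u_*+K\omega^n$ and datum $\omega_0$. By \eqref{lin}, the iterates are
bounded in $H^4$ on an interval whose length depends only on a bound for
$\|\omega_0\|_{H^4}$. Since $K$ gains a derivative, induction on $k$ bounds them in
every $H^k$ on the same interval. With $w=v^n-v^{n-1}$, the difference
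$f^n=\omega^{n+1}-\omega^n$ solves the linear equation with the source
\[
(\theta L_{v^n}-1)L_w\omega^n+\theta L_wL_{v^{n-1}}\omega^n .
\]
Its $L^2$ norm is at most $C\|w\|_{H^1}\le C\|f^{n-1}\|_2$. Hence
$\|f^n(t)\|_2\le C\int_0^t\|f^{n-1}\|_2\,d\tau$, and the iterates converge. The
same estimate gives uniqueness.
\end{proof}

\begin{lemma}\label{grad}
Let $\omega$ be smooth, let $m>0$ satisfy $\|\omega\|_\infty\le m$, and put
$v=K\omega$, $u=\kappa u_*+v$ and $R=u\cdot\nabla\omega$. Then, with $C=C(\Omega)$,
\[
\big\||u|\,|\nabla v|\big\|_\infty\le C(|\kappa|+m)m
+C\|R\|_2\log^{1/2}\Big(2+\frac{\|\nabla\omega\|_4}{m}\Big).
\]
\end{lemma}

\begin{proof}
Put $M=(|\kappa|+m)m$. The symmetric part $S$ of $\nabla v$ is a trace-free
$2\times2$ matrix, so $|Su|=|S||u|$ in the operator norm. The antisymmetric part
has norm $|\omega|/2$. Therefore $|u||\nabla v|\le C|Lv|+CM$.

Let $w=Lv-KR$. Then
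\[
\dv w=\partial_iu_j\,\partial_jv_i,\qquad
\curl w=\partial_1u\cdot\nabla v_2-\partial_2u\cdot\nabla v_1 .
\]
Both are bounded in $L^4$ by $C\|\nabla u\|_8\|\nabla v\|_8\le CM$. Let $n$ be a
smooth extension of the unit normal. On $\partial\Omega$ we have $L(v\cdot n)=0$,
so $w\cdot n=-v\cdot Ln$ there, and $\|v\cdot Ln\|_{W^{1,4}}\le CM$. Moreover
$\|KR\|_2^2=\int\omega\,u\cdot\nabla GR\,dx$, whence
$\|KR\|_2\le\|\omega u\|_2$ and $\|w\|_2\le CM$. The div--curl estimate gives
$\|w\|_\infty\le C\|w\|_{W^{1,4}}\le CM$.

Finally we use the Brezis--Wainger inequality \cite{BW} in the form
\[
\|h\|_\infty\le C|\log r|^{1/2}\|h\|_{H^1}+Cr\|h\|_{W^{1,4}},\qquad 0<r\le\tfrac12 .
\]
(It follows by extending $h$ to $\R^2$ and splitting at frequency $r^{-2}$.) Take
$h=KR$ and $r=(2+\|\nabla\omega\|_4/m)^{-1}$. Then $\|h\|_{H^1}\le C\|R\|_2$ and
$r\|h\|_{W^{1,4}}\le Cr\|u\|_\infty\|\nabla\omega\|_4\le CM$.
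\end{proof}

A divergence-free tangent field $v\in C^2(\Ob)$ has \emph{bounded periods} if
$\{v\ne0\}$ is dense and consists of closed orbits whose periods are bounded above.

\begin{lemma}\label{metric}
If $v$ has bounded periods, then for every $\delta>0$ there is a metric $A$ with
$d_A(v)\le\delta$.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $v$. Suppose $v(x)\ne0$, let $T$ be the period of $x$,
and put $P=\nabla\Phi_T(x)$. Then $Pv(x)=v(x)$ and $\det P=1$, so $(P-I)^2=0$ and
$P^n=I+n(P-I)$. Gronwall's inequality gives $|P-I|\le CT$. For $s=nT+r$ with
$0\le r<T$ we have $\nabla\Phi_s(x)=\nabla\Phi_r(x)P^n$. Hence
$|\nabla\Phi_s|\le C(1+|s|)$ on a dense set, and so on $\Ob$. The inverse matrix
obeys the same bound, since the determinant is $1$. Duhamel's formula for the
second variation gives $|\nabla^2\Phi_s|\le C(1+|s|)^4$.

Write $\Phi_s^*A=(\nabla\Phi_s)^{-1}(A\circ\Phi_s)(\nabla\Phi_s)^{-T}$. By these
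bounds,
\[
A_0=\int_\R e^{-\delta|s|/2}\,\Phi_s^*I\,ds
\]
is positive definite and of class $C^1$. Since
$\Phi_r^*A_0=\int e^{-\delta|s-r|/2}\Phi_s^*I\,ds$, we have
\[
e^{-\delta|r|/2}A_0\le\Phi_r^*A_0\le e^{\delta|r|/2}A_0 .
\]
Differentiating at $r=0$ gives $d_{A_0}(v)\le\delta/2$. Any smooth $A$
close enough to $A_0$ in $C^1$ will do.
\end{proof}

\section{Slow growth of the higher-order norms}\label{growth}

The first proposition of this section bounds all Sobolev norms in terms of
$\mathcal I_A$. Its exponents do not depend on $A$, and this is essential. The
second proposition upgrades convergence in a weak norm to convergence in all norms.

\begin{proposition}\label{slow}
Let $\omega$ be a smooth solution on $[0,T)$, $T\le\infty$, and let $A$ be a metric.
\begin{enumerate}
\item[(i)] $\|\nabla\omega(t)\|_4\le C_A\|\nabla\omega_0\|_4\,e^{\mathcal I_A(t)}$.
\item[(ii)] For each $k\ge2$ there is $n_k$, depending only on $k$, with the
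following property. If $\delta>0$ and $\mathcal I_A(t)\le C_0+\delta t$ on
$[0,T)$, then
\[
\|\omega(t)\|_{H^k}\le Ce^{n_k\delta t}\quad\text{on }[0,T).
\]
Here $C$ depends on $\Omega,\theta,\kappa,A,C_0,\delta,k$ and on a bound for
$\|\omega_0\|_{H^k}$, but not on $T$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{upgrade}
Let $\omega$ be a global smooth solution. Suppose that $u(t)\to u_\infty$ in
$C^2(\Ob)$, that $u_\infty$ has bounded periods, and that
$\|u(t)-u_\infty\|_2\le Ce^{-\lambda t}$ with $\lambda>0$. Then $u_\infty$ is a
smooth steady Euler flow, and
$\|\omega(t)-\curl u_\infty\|_{H^k}\le C_ke^{-\lambda t/2}$ for every $k$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{slow}]
In this proof $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $A$, and
$d=d_A(u(t))$. Let $\Lie$ be the Lie derivative along $u$ on covariant $k$-tensors,
\[
(\Lie U)_{i_1\dots i_k}=LU_{i_1\dots i_k}
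+\sum_{j=1}^k(\partial_{i_j}u_l)\,U_{i_1\dots i_{j-1}\,l\,i_{j+1}\dots i_k}.
\]
The Leibniz rule gives
\begin{equation}\label{leib}
L\langle U,W\rangle=\langle\Lie U,W\rangle+\langle U,\Lie W\rangle+\mathcal S(U,W),
\qquad|\mathcal S(U,W)|\le kd\,|U||W| .
\end{equation}
Here $\mathcal S$ is the sum of the $k$ terms in which one factor $A$ is replaced
by $\Lie_uA$. Also
\begin{equation}\label{comm}
\nabla^kLf=\Lie\nabla^kf+\mathcal C_k(f),
\end{equation}
where $\mathcal C_1=0$ and $\mathcal C_k(f)$ is a sum of contractions of
$\nabla^ju\otimes\nabla^{k+1-j}f$ with $2\le j\le k$.

\medskip\noindent
{\bf Step 1: First derivatives.}
Let $U=\nabla\omega$ and $W=\nabla R=\Lie U$, so that
$\partial_tU=\theta\Lie W-W$. Expand $\int L(|U|^2\langle U,W\rangle)\,dx=0$ by
\eqref{leib}. This gives
\[
\int|U|^2\langle U,\Lie W\rangle\,dx
\le\int\big(-2\langle U,W\rangle^2-|U|^2|W|^2+2d|U|^3|W|\big)dx
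\le d^2\int|U|^4dx .
\]
In the same way, $\int L|U|^4dx=0$ gives
$\big|\int|U|^2\langle U,W\rangle\,dx\big|\le\frac d2\int|U|^4dx$. Thus
\[
\frac14\frac d{dt}\int|U|^4dx\le(d+\theta d^2)\int|U|^4dx,
\]
which proves (i).

\medskip\noindent
{\bf Step 2: Higher derivatives.}
Let $k\ge2$, $U=\nabla^k\omega$, $W=\nabla^kR$, $Y=\mathcal Y_k$ and
$Z=\||W|\|_2$. By \eqref{comm},
\[
W=\Lie U+\mathcal C_k(\omega),\qquad
\partial_tU=\theta\Lie W+\theta\,\mathcal C_k(R)-\Lie U-\mathcal C_k(\omega).
\]
Integrating \eqref{leib}, we find
\[
\int\langle\Lie W,U\rangle\,dx\le-Z^2+\int\langle W,\mathcal C_k(\omega)\rangle\,dx+kdYZ,
\qquad\Big|\int\langle\Lie U,U\rangle\,dx\Big|\le\frac{kd}2Y^2 .
\]
Since $2kdYZ\le Z^2+k^2d^2Y^2$, it follows that
\begin{equation}\label{top}
\frac d{dt}Y^2+\theta Z^2\le k^2(d+\theta d^2)Y^2
+C(Y+Z)\big(\|\mathcal C_k(\omega)\|_2+\|\mathcal C_k(R)\|_2\big).
\end{equation}

Put $B=1+\|\nabla\omega\|_4$ if $k=2$, and $B=1+\|\omega\|_{H^{k-1}}$ if $k\ge3$.
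We claim that
\[
\|\mathcal C_k(f)\|_2\le CB\|f\|_{H^{k-1/2}} .
\]
If $j\le k-1$, or if $j=k=2$, place both $\nabla^ju$ and $\nabla^{k+1-j}f$ in $L^4$
and use $H^{1/2}\subset L^4$. If $j=k\ge3$, place $\nabla^ku$ in $L^2$ and
$\nabla f$ in $L^\infty$. This proves the claim.

By \eqref{basic}, $u$ is bounded and $\|\omega\|_2+\|R\|_2\le CB$. So for
$f=\omega$ and for $f=R$,
\[
\|f\|_{H^{k-1/2}}\le C\|f\|_2^{\frac1{2k}}\|f\|_{H^k}^{1-\frac1{2k}}
\le CB\,(B+Y+Z)^{1-\frac1{2k}} .
\]
The last term in \eqref{top} is therefore at most
\[
CB^2(B+Y+Z)^{2-\frac1{2k}}\le\delta Y^2+\theta Z^2+CB^{8k}.
\]
Gronwall's inequality gives
\[
Y(t)^2\le e^{\delta t+k^2\mathcal I_A(t)}\Big(Y(0)^2+C\int_0^tB^{8k}d\tau\Big).
\]
For $k=2$, part (i) gives $B\le Ce^{\delta t}$. For $k\ge3$, the induction
hypothesis gives $B\le Ce^{n_{k-1}\delta t}$. Hence (ii) holds with
$2n_k=1+k^2+8kn_{k-1}$ and $n_1=1$.
\end{proof}

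\begin{proof}[Proof of Proposition \ref{upgrade}]
Given $\delta>0$, Lemma \ref{metric} provides $A$ with $d_A(u_\infty)\le\delta$.
Then $d_A(u(t))\le2\delta$ for large $t$, so
$\mathcal I_A(t)\le C+(2\delta+4\theta\delta^2)t$. As $\delta$ is arbitrary,
Proposition \ref{slow} shows that $\|u(t)\|_{H^n}\le C_ne^{\lambda t}$ for every
$n$. For $t\le t'\le t+1$, the increment $w=u(t')-u(t)$ satisfies
\[
\|w\|_{H^{k+1}}\le C\|w\|_2^{3/4}\|w\|_{H^{4k+4}}^{1/4}\le C_ke^{-\lambda t/2}.
\]
Summing over unit intervals proves the convergence and the smoothness of
$u_\infty$. Finally, $R(t)$ converges in $L^2$ and
$\int_0^\infty\|R\|_2^2\,dt<\infty$, so its limit is zero.
\end{proof}

\section{Decay of flows without stagnation points}\label{ann}

In this section $\Omega$ is doubly connected and $\kappa=1$. We prove exponential
convergence of the velocity using only the $L^\infty$ bound on the vorticity.

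Let $\mathcal Z$ map $\Omega$ conformally onto an annulus $\{r_0<|z|<1\}$, sending
outer boundary to outer boundary. It extends to a diffeomorphism of the closures,
and $u_*=\frac1{2\pi}\nabla^\perp\log|\mathcal Z|$. In particular $u_*$ does not
vanish on $\Ob$. Fix $c_\Omega\in(0,1]$ such that
\begin{equation}\label{cOm}
\|\omega\|_\infty\le c_\Omega\quad\Longrightarrow\quad
|K\omega|\le\tfrac12|u_*|\ \text{ on }\Ob .
\end{equation}

\begin{proposition}\label{weak}
There are $c_0=c_0(\Omega)>0$ and, for each $\sigma>0$, a number
$\epsilon_1(\Omega,\sigma)\in(0,c_\Omega]$ with the following property. If
$\theta\ge\sigma$ and $\omega$ is a global smooth solution with
$\|\omega_0\|_\infty\le\epsilon_1$, then there is $u_\infty\in L^2$ with
$\|u(t)-u_\infty\|_2\le Ce^{-c_0\theta t}$.
\end{proposition}

We first construct the coordinates. Fix $t$ and assume
$\|\omega\|_\infty\le c_\Omega$. Then $u\cdot u_*\ge\frac12|u_*|^2$. Hence $\psi$
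increases along the preimages under $\mathcal Z$ of radial segments, and
$\arg\mathcal Z$ increases along $u$, both at rates bounded above and below. So each
level set of $\psi$ is a single closed orbit, and its period $T$ lies between two
positive constants depending only on $\Omega$. It crosses the fixed arc
$\gamma=\mathcal Z^{-1}([r_0,1])$ exactly once, uniformly transversally.

Label the orbit by the area $a\in[0,|\Omega|]$ between it and the inner boundary,
and let $\gamma_a$ be its point on $\gamma$. Let $\Phi_s$ be the flow of the frozen
field $u(t,\cdot)$. On the closure of the cylinder
$D=(\R/\mathbb Z)\times(0,|\Omega|)$, define
\[
X(t,y,a)=\Phi_{yT(t,a)}(\gamma_a),\qquad \nu(t,a)=1/T(t,a).
\]
These maps are smooth in all variables. The function $\Psi=\psi\circ X$ does not
depend on $y$, and $\partial_a\Psi=\nu$ by the coarea formula. Since
$\partial_yX=Tu$, we get
$|\det\nabla X|=T|\nabla\psi\cdot\partial_aX|=1$. Thus $X(t,\cdot)$ is an
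area-preserving diffeomorphism of $\overline D$ onto $\Ob$, and it turns $L$ into
$\nu\partial_y$.

\begin{lemma}\label{lip}
There are $C,\nu_0>0$, depending only on $\Omega$, such that $\nu\ge\nu_0$ and
\[
|\partial_yX|+|\partial_aX|+\nu+|\partial_a\nu|\le C .
\]
\end{lemma}

\begin{proof}
Let $V=\nabla\psi/|\nabla\psi|^2$. Contracting the area form with $u$ gives
$-d\psi$, and the Lie derivative of $d\psi$ along $V$ vanishes because
$V\cdot\nabla\psi=1$. This yields the commutator $[u,V]=(\dv V)\,u$. Consequently
\[
(\nabla\Phi_s)u=u\circ\Phi_s,\qquad
(\nabla\Phi_s)V=V\circ\Phi_s-b_s\,u\circ\Phi_s,\qquad
b_s=\int_0^s(\dv V)\circ\Phi_r\,dr .
\]
From $\nabla^2\psi(\nabla\psi,\nabla\psi)+\nabla^2\psi(u,u)=\omega|u|^2$ we obtain
\[
\dv V=-\frac{\omega}{|u|^2}+\frac{2u}{|u|^4}\cdot L\nabla\psi .
\]
The first term is bounded. The second contributes to $b_s$ the Stieltjes integral
$\int_0^sp\cdot dq$, where $p=(2u/|u|^4)\circ\Phi_r$ and
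$q=\nabla\psi\circ\Phi_r$. Since $u$ is bounded in $W^{1,8}\subset C^{3/4}$, both
$p$ and $q$ are bounded in $C^{3/4}$ as functions of $r$. Young's inequality
\cite{Y} states that
$|\int p\cdot dq|\le C\|p\|_{C^\alpha}\|q\|_{C^\beta}$ on bounded intervals when
$\alpha+\beta>1$. So $|b_s|\le C$, and hence $|\nabla\Phi_s|\le C$, for
$0\le s\le T$.

Transversality and $\partial_a\Psi=\nu$ give $|\partial_a\gamma_a|\le C$.
Differentiating $\Phi_T(\gamma_a)=\gamma_a$ gives
$(\partial_aT)\,u=(I-\nabla\Phi_T)\partial_a\gamma_a$, so $|\partial_aT|\le C$.
Finally $\partial_aX=(\nabla\Phi_{yT})\partial_a\gamma_a+y(\partial_aT)u$ is
bounded for $0\le y\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $f=\omega\circ X$, and define $z=(z^1,z^2)$ by $\partial_tX=(\nabla X)z$. The
maps $X(t,\cdot)$ preserve area and have the same image, so $z$ is divergence-free
and tangent to $\partial D$. The equation becomes
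\begin{equation}\label{feq}
\partial_tf=\theta\nu^2f_{yy}-\nu f_y+\dv(zf).
\end{equation}

Let $\Lambda\ge1$ be a constant to be chosen. Let $\chi$ solve
$(\Lambda^2-\Delta)\chi=f_y$ in $D$ with $\chi=0$ on $\partial D$, where
$\Delta=\partial_y^2+\partial_a^2$. Define
\[
\mathcal E=\int_D\big(\Lambda^2\chi^2+|\nabla\chi|^2\big),\qquad
\mathcal D=\int_D\big(\Lambda^2\chi_y^2+|\nabla\chi_y|^2\big).
\]
The function $\chi$ has zero mean in $y$, so $\mathcal E\le\mathcal D$. In the two
steps below, $C$ depends only on $\Omega$, and $C_\Lambda$ only on $\Omega$ and
$\Lambda$.

\medskip\noindent
{\bf Step 1: The motion of the coordinates.}
We claim that
\begin{equation}\label{z}
\|z\|_2\le C\|\partial_tu\|_2,\qquad
\|\partial_tu\|_2\le C_\Lambda(1+\theta)\mathcal D^{1/2}.
\end{equation}
Let $\phi=\partial_t\psi=G\partial_t\omega$, and let $\phi^\circ$ be $\phi\circ X$
minus its mean in $y$. Since $\phi$ is constant on each boundary component,
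$\phi^\circ\in H^1_0(D)$. By Lemma \ref{lip},
$\|\phi^\circ\|_{H^1}\le C\|\nabla\phi\|_2=C\|\partial_tu\|_2$.

The function $\partial_t\Psi=\phi\circ X+\nu z^2$ does not depend on $y$. Also
$z^2$ has zero mean in $y$, because $z$ is divergence-free and tangent. Hence
$z^2=-\phi^\circ/\nu$, and $\|z^2\|_{H^1}\le C\|\partial_tu\|_2$.

Next, $X(t,0,a)$ lies on the fixed arc $\gamma$. So $\partial_tX$ is parallel to
$\partial_aX$ at $y=0$, which means that $z^1(t,0,a)=0$. Therefore
$\|z^1\|_2\le\|\partial_yz^1\|_2=\|\partial_az^2\|_2$. This proves the first
inequality in \eqref{z}.

For the second, note that
$(\partial_t\omega)\circ X=\theta\nu^2f_{yy}-\nu f_y$ has zero mean in $y$. Thus
\[
\|\partial_tu\|_2^2=-\int_\Omega\phi\,\partial_t\omega\,dx
=-\theta\int_D\nu^2\phi^\circ(\Lambda^2-\Delta)\chi_y
+\int_D\nu\phi^\circ(\Lambda^2-\Delta)\chi .
\]
After one integration by parts, the right side is at most
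$C_\Lambda(1+\theta)\|\phi^\circ\|_{H^1}\mathcal D^{1/2}$. This proves \eqref{z}.

\medskip\noindent
{\bf Step 2: The energy inequality.}
By \eqref{feq},
\[
\frac12\mathcal E'=-\int_D\chi_y\,\partial_tf
=-\theta\int_D\nu^2f_{yy}\chi_y+\int_D\nu f_y\chi_y+\int_Df\,z\cdot\nabla\chi_y
=:J_1+J_2+J_3 .
\]
Substitute $f_y=(\Lambda^2-\Delta)\chi$ and integrate by parts. Since $\nu$ does
not depend on $y$ and $\|\chi_y\|_2\le\Lambda^{-1}\mathcal D^{1/2}$,
\begin{align*}
J_1&=-\theta\int_D\nu^2\big(\Lambda^2\chi_y^2+|\nabla\chi_y|^2\big)
-2\theta\int_D\nu\nu_a\chi_y\chi_{ya}
\le-\theta\nu_0^2\mathcal D+C\theta\Lambda^{-1}\mathcal D,\\
J_2&=\int_D\nu_a\chi_a\chi_y\le C\Lambda^{-1}\mathcal D .
\end{align*}
By \eqref{basic} and \eqref{z}, $J_3\le C_\Lambda\epsilon_1(1+\theta)\mathcal D$.
We have $1+\theta\le(1+\sigma^{-1})\theta$. Choosing first $\Lambda$ large and then
$\epsilon_1$ small, depending only on $\Omega$ and $\sigma$, we obtain
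\[
\mathcal E'\le-\theta\nu_0^2\mathcal D\le-\theta\nu_0^2\mathcal E .
\]
Therefore
$\theta\nu_0^2\int_t^\infty\mathcal D\,d\tau\le\mathcal E(0)e^{-\theta\nu_0^2t}$.
By \eqref{z}, the integral $\int_t^{t+1}\|\partial_tu\|_2\,d\tau$ is
$O(e^{-\theta\nu_0^2t/2})$. Summing over unit intervals proves the proposition
with $c_0=\nu_0^2/2$.
\end{proof}

\section{Decay near a stable single-cell flow}\label{vortex}

At an elliptic point the coordinates of Section \ref{ann} degenerate. Near a stable
flow we can do without them, by applying Arnold's form to $\partial_t\omega$.

\begin{proposition}\label{arnold}
Let $\bar u$ be a stable single-cell flow and $\theta>0$. There are
$\eta_0,\lambda_0,C>0$ with the following properties. If
$\|\omega-\bar\omega\|_{H^4}\le\eta_0$, then $\kappa u_*+K\omega$ has bounded
periods. If a smooth solution satisfies this bound on $[0,T]$, then
\[
\|\partial_t\omega(t)\|_2\le C\|\omega_0-\bar\omega\|_{H^4}\,e^{-\lambda_0t}
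\quad\text{on }[0,T].
\]
\end{proposition}

\begin{proof}
Extend $F$ smoothly to $\R$ with $F'\neq0$. Suppose that
$\|\omega-\bar\omega\|_{H^4}\le\eta$ with $\eta$ small. Then
$\|\psi-\bar\psi\|_{C^4}\le C\eta$. All constants below are independent of $\eta$.

\medskip\noindent
{\bf Step 1: Streamlines.}
In the doubly connected case $|\nabla\psi|\ge c$. In the simply connected case
$\psi$ has exactly one critical point $x_\psi$. It is an interior, uniformly
nondegenerate extremum, and $|\nabla\psi|\ge c|x-x_\psi|$. In both cases $\psi$ is
constant on the boundary components, so each regular level set is a single closed
curve. Near $x_\psi$ these curves are convex, with length comparable to their
distance from $x_\psi$. Hence the periods $\oint dl/|\nabla\psi|$ are bounded by a
fixed $T_0$.

For smooth $h$, let $g(p)$ be the time average of $h$ over the orbit
$\{\psi=p\}$. This is a continuous function of $p$. The Poincar\'e inequality on
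each orbit and the coarea formula give $\|h-g(\psi)\|_2\le T_0\|Lh\|_2$. Thus
\begin{equation}\label{poin}
\Big|\int_\Omega fh\,dx\Big|\le T_0\|f\|_2\|Lh\|_2\qquad\text{for }f\in\mathcal X_\psi .
\end{equation}

\medskip\noindent
{\bf Step 2: Coercivity.}
There is $c_1>0$ such that, for small $\eta$,
\begin{equation}\label{coer}
\mathcal Q_\psi(f)\ge c_1\|f\|_2^2\qquad\text{for }f\in\mathcal X_\psi .
\end{equation}
Otherwise there are $\psi_n\to\bar\psi$ uniformly and $f_n\in\mathcal X_{\psi_n}$
with $\|f_n\|_2=1$, $f_n\rightharpoonup f$ and
$\limsup\mathcal Q_{\psi_n}(f_n)\le0$. Then $f\in\mathcal X_{\bar\psi}$, and
$Kf_n\to Kf$ in $L^2$. Therefore
\[
\mathcal Q_{\psi_n}(f_n)=\mathcal Q_{\bar\psi}(f)
+\int_\Omega\frac{(f_n-f)^2}{|F'(\bar\psi)|}\,dx+o(1)
\ge c\|f\|_2^2+c'(1-\|f\|_2^2)+o(1)
\]
with $c,c'>0$. This is a contradiction.

\medskip\noindent
{\bf Step 3: The energy inequality.}
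Write $\{p,q\}=\nabla^\perp p\cdot\nabla q$, so that $L=\{\psi,\cdot\}$. Set
\[
f=\partial_t\omega,\qquad\phi=\partial_t\psi=Gf,\qquad
h=\frac f{F'(\psi)}-\phi,\qquad\zeta=\omega-F(\psi).
\]
We have $R=L\zeta$ and $f=\theta LR-R$. Hence
\begin{equation}\label{small}
\|\zeta\|_{C^2}+\|R\|_{C^1}+\|f\|_\infty+\|\phi\|_\infty\le C\eta .
\end{equation}
Also $f=L(\theta R-\omega)$ belongs to $\mathcal X_\psi$, and
$\mathcal Q:=\mathcal Q_\psi(f)=\varsigma\int fh\,dx$. So \eqref{poin} and
\eqref{coer} give
\begin{equation}\label{gap}
\|h\|_2+\|\nabla\phi\|_2\le C\|f\|_2\le C\|Lh\|_2,\qquad
\mathcal Q\le C\|Lh\|_2^2 .
\end{equation}

Now differentiate in time. Since $\{\phi,F(\psi)\}=-F'(\psi)L\phi$,
\[
\partial_tR=Lf+\{\phi,\omega\}=F'(\psi)Lh+\{\phi,\zeta\},\qquad
\partial_tf=(\theta L-1)\partial_tR+\theta\{\phi,R\}.
\]
Using the symmetry of $G$ and the identity $\int F'(\psi)\,h\,Lh\,dx=0$, we obtain
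\begin{align*}
\frac\varsigma2\mathcal Q'
&=\int h\,\partial_tf\,dx-\int\frac{F''(\psi)}{2F'(\psi)^2}\,\phi f^2\,dx\\
&=-\theta\int F'(\psi)(Lh)^2dx-\int(\theta Lh+h)\{\phi,\zeta\}\,dx\\
&\qquad+\theta\int h\{\phi,R\}\,dx-\int\frac{F''(\psi)}{2F'(\psi)^2}\,\phi f^2\,dx .
\end{align*}
By \eqref{small} and \eqref{gap}, the last three integrals are bounded in absolute
value by $C\eta\|Lh\|_2^2$. Since $\varsigma F'(\psi)\ge c$, for $\eta\le\eta_0$
small we get
\[
\mathcal Q'\le-c\theta\|Lh\|_2^2\le-2\lambda_0\mathcal Q .
\]
Finally, \eqref{small} at $t=0$ gives
$\mathcal Q(0)\le C\|\omega_0-\bar\omega\|_{H^4}^2$. Together with \eqref{coer},
this proves the proposition.
\end{proof}

\section{Proof of the main theorems}\label{final}

We now combine the preceding estimates. If $m>0$ bounds $\|\omega_0\|_\infty$, then
Proposition \ref{slow}(i) gives
$\log(2+\|\nabla\omega\|_4/m)\le\ell_0+\mathcal I_A(t)$, where
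$\ell_0=\log(2+C_A\|\nabla\omega_0\|_4/m)$. So Lemma \ref{grad} yields
\begin{equation}\label{key}
\big\||u|\,|\nabla K\omega|\big\|_\infty^2\le C(|\kappa|+m)^2m^2
+C\|R\|_2^2\big(\ell_0+\mathcal I_A(t)\big),\qquad C=C(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $T^*<\infty$ and that, for some $\eta>0$, the function
$N(t)=\sup\{|\nabla u|^2:|u|\le\eta\}$ is integrable on $(0,T^*)$. Take $A=I$, so
that $d_A(u)\le2\|\nabla u\|_\infty$. Using \eqref{key} on the set $\{|u|>\eta\}$,
we find
\[
\mathcal I_A'\le C(1+\|\nabla u\|_\infty^2)
\le C(1+N)+C\|R\|_2^2(\ell_0+\mathcal I_A).
\]
By \eqref{basic} and Gronwall's inequality, $\mathcal I_A$ is bounded on
$[0,T^*)$. Proposition \ref{slow}(ii) then bounds $\|\omega\|_{H^4}$, contrary to
Lemma \ref{lwp}.

If $\|\omega_0\|_\infty\le c_\Omega|\kappa|$ and $\kappa\ne0$, then \eqref{basic}
and \eqref{cOm} give $|u|\ge\frac12|\kappa||u_*|$ at all times. So $N\equiv0$ for
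small $\eta$, and $T^*=\infty$. If $\kappa=0$, the hypothesis forces $\omega\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After a reflection of the plane we may assume $\kappa>0$. The substitution
$\omega(t)=\kappa\tilde\omega(\kappa t)$ replaces $(\kappa,\theta)$ by
$(1,\theta\kappa)$. So assume that $\kappa=1$, $\theta\ge\sigma$ and
$\|\omega_0\|_\infty\le\epsilon\le\epsilon_1$. The solution is global by Theorem
\ref{thm1}, and Proposition \ref{weak} gives
\begin{equation}\label{L2}
\|u(t)-u_\infty\|_2\le Ce^{-c_0\theta t}.
\end{equation}

Let $\delta\in(0,1]$ be a number to be fixed below in terms of $\Omega$ and
$\sigma$. By Lemma \ref{metric}, choose $A$ with $d_A(u_*)\le\delta$. Then
$d:=d_A(u)\le\delta+C_A\|K\omega\|_{C^1}$. Since $|u|$ is bounded below,
\eqref{key} with $m=\epsilon$ gives
\[
d^2\le2\delta^2+C_A\epsilon^2+C_A\|R\|_2^2(\ell_0+\mathcal I_A).
\]
We have $d\le\delta+d^2/\delta$ and $1\le\theta/\sigma$. Hence
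\[
\mathcal I_A'\le C_1\theta\delta+C_2\theta\epsilon^2
+C_2\theta\|R\|_2^2(\ell_0+\mathcal I_A),
\]
where $C_1=C_1(\sigma)$ and $C_2=C_2(\Omega,\sigma,\delta,A)$. By \eqref{basic},
$\theta\int_0^\infty\|R\|_2^2\,dt\le\frac12|\Omega|\epsilon^2$. Choose $\epsilon$
so small that $C_2\epsilon^2\le C_1\delta$ and $C_2|\Omega|\epsilon^2\le1$. As
$\mathcal I_A$ is nondecreasing, integration gives
$\mathcal I_A(t)\le2C_1\delta\theta t+\frac12(\ell_0+\mathcal I_A(t))$, that is,
\[
\mathcal I_A(t)\le\ell_0+4C_1\delta\theta t .
\]
The derivatives of $\omega_0$ enter only through the additive constant $\ell_0$.
By Proposition \ref{slow}(ii),
\begin{equation}\label{H4}
\|u(t)\|_{H^4}\le Ce^{4n_3C_1\delta\theta t}.
\end{equation}

We fix $\delta$ by requiring $28n_3C_1\delta\le c_0/2$. This determines $A$, and then
$\epsilon$, in terms of $\Omega$ and $\sigma$ alone. For $t\le t'\le t+1$ and
$w=u(t')-u(t)$, estimates \eqref{L2} and \eqref{H4} give
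\[
\|w\|_{C^2}\le C\|w\|_{H^{7/2}}\le C\|w\|_2^{1/8}\|w\|_{H^4}^{7/8}
\le Ce^{-c_0\theta t/16}.
\]
Thus $u(t)\to u_\infty$ in $C^2$. The limit satisfies
$|u_\infty-u_*|\le\frac12|u_*|$, so it has bounded periods, as in Section
\ref{ann}. Proposition \ref{upgrade} now gives the theorem with $c=c_0/2$. The
energy and the circulation are conserved and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\eta_0$ and $\lambda_0$ be as in Proposition \ref{arnold}. Choose $\delta>0$
with $n_5(2\delta+4\theta\delta^2)\le\lambda_0/8$. By Lemma \ref{metric}, choose
$A$ with $d_A(\bar u)\le\delta$. Then choose $\eta\le\eta_0$ so that
$\|\omega-\bar\omega\|_{H^4}\le\eta$ implies $d_A(u)\le2\delta$.

Let $\epsilon\le\min\{1,\eta/2\}$, and suppose that
$\|\omega(t)-\bar\omega\|_{H^4}\le\eta$ on $[0,T]$. Propositions \ref{arnold} and
\ref{slow}(ii) give
\[
\|\partial_t\omega(t)\|_2\le C\epsilon e^{-\lambda_0t},\qquad
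\|\omega(t)\|_{H^5}\le Ce^{\lambda_0t/8}\qquad\text{on }[0,T],
\]
with $C$ independent of $T$ and $\epsilon$. For $t\le t'\le\min\{t+1,T\}$,
interpolation yields
\begin{equation}\label{incr}
\|\omega(t')-\omega(t)\|_{H^4}
\le C(\epsilon e^{-\lambda_0t})^{1/5}(e^{\lambda_0t/8})^{4/5}
=C\epsilon^{1/5}e^{-\lambda_0t/10}.
\end{equation}
Summing over unit intervals, we get
$\|\omega(t)-\bar\omega\|_{H^4}\le C\epsilon^{1/5}$ on $[0,T]$. If $\epsilon_0$ is
small, this is at most $\eta/2$. By continuity and Lemma \ref{lwp}, the solution is
global and these bounds hold for all time.

By \eqref{incr}, $\omega(t)$ converges in $H^4$, so $u(t)\to u_\infty$ in $C^2$.
The limit has bounded periods by Proposition \ref{arnold}, and
$\|u(t)-u_\infty\|_2\le Ce^{-\lambda_0t}$. Proposition \ref{upgrade} completes the
proof, with $\lambda=\lambda_0/2$.
\end{proof}

\end{document}
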